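\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\MR}{\mathit{MR}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Conv}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\renewcommand{\mid}{\, \vert \,}
\newcommand\norm[1]{\lVert #1 \rVert}
\newcommand\abs[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Invariance for Non-Autonomous Forms\\ without a Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

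\maketitle

\begin{abstract}
\noindent We give a short proof of Dier's invariance criterion for parabolic equations governed by non-autonomous forms.
Let $u$ solve $u'+\A u=f$, where $\A$ comes from a bounded $H$-elliptic form $\fra$ with domain $V$, and let $P$ be the projection onto a closed convex set $\Conv\subset H$. The criterion says that $u$ cannot leave $\Conv$ if, almost everywhere in time,
\[
 Pu(t)\in V \quad\text{and}\quad \Re\fra(t,Pu(t),u(t)-Pu(t))\ge\Re\langle f(t),u(t)-Pu(t)\rangle .
\]
We deduce this, along with Dier's exponential bound for the distance from $u(t)$ to $\Conv$, from one pointwise inequality for difference quotients. Neither a chain rule nor an a priori estimate for $Pu$ is needed.
As a complement, we show that the corresponding condition on all of $V$ is necessary for invariance without any regularity in time.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{Die16}. That theorem concerns the Cauchy problem
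\begin{equation}\label{eq:CP}
 u'(t)+\A(t)u(t)=f(t) \text{ for a.e.\ } t\in I=[a,b], \qquad u(a)=u_a .
\end{equation}
Here $V\hookrightarrow H\hookrightarrow V'$ is a triple of Hilbert spaces, $\A(t)\colon V\to V'$ is given by a bounded $H$-elliptic form $\fra(t,\cdot,\cdot)$, and $u$ lies in $H^1(I;V')\cap L^2(I;V)$; the notation is fixed in Section~\ref{sec:prelim}. One asks whether a solution which starts in a closed convex set $\Conv\subset H$ stays there.

Write $P$ for the projection onto $\Conv$. For an autonomous form and $f=0$, the Beurling--Deny--Ouhabaz criterion \cite{Ouh96,MVV05} characterizes invariance of $\Conv$ by
\begin{equation}\label{eq:global}
 PV\subset V \quad\text{and}\quad \Re\fra(t,Pv,v-Pv)\ge\Re\langle f(t),v-Pv\rangle \quad (v\in V).
\end{equation}
Arendt, Dier and Ouhabaz \cite[Theorem~2.2]{ADO14} showed that \eqref{eq:global}, for a.e.\ $t$, remains sufficient for \eqref{eq:CP}. Dier \cite[Theorems~3.1 and~3.4]{Die16} then proved that it is enough to have the condition at the single vector $v=u(t)$. This is the version needed for semilinear equations, and the one we prove.

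Both papers rely on the chain rule
\begin{equation}\label{eq:chain}
 \tfrac12\big(\norm{u-Pu}_H^2\big)'=\Re\langle u',u-Pu\rangle .
\end{equation}
In \cite{ADO14} it is obtained by smooth approximation and weak compactness, which uses \eqref{eq:global} away from the solution. In \cite{Die16} an a priori estimate first gives $Pu\in L^2(I;V)$ (Lemma~3.5 there). The difference quotients of $\norm{u-Pu}_H^2$ are then enclosed between two expressions whose common limit is computed in the duality of $L^2(I;V')$ and $L^2(I;V)$ (Lemma~3.6 there). Later work on parabolic systems also goes through \eqref{eq:chain}; see \cite[Section~2]{Ces23}. Sani and Laasri \cite[Theorem~4.1]{SL15} reduce instead to the autonomous criterion by approximating the form, but they assume $f=0$ and all of \eqref{eq:global}.

In Section~\ref{sec:inv} we show that both of Dier's lemmas can be dispensed with. The hypothesis bounds $\Re\langle u',u-Pu\rangle$ from above with a term $-\alpha\norm{u-Pu}_V^2$ to spare. At each fixed time, this term absorbs the error made in replacing $u'$ by a difference quotient. The $V$-norm of $u-Pu$ thus disappears \emph{before} any integral or limit is taken, and a scalar inequality remains.

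The ingredients are not new. Difference quotients of the squared distance occur in \cite{Die16}. Combining a backward difference with a convexity inequality is the classical approach to chain rules such as \eqref{eq:chain}; see Alt and Luckhaus \cite[Lemma~1.5]{AL83}. Our contribution is the pointwise absorption, which makes it unnecessary to prove such a rule, or even one half of it.

Section~\ref{sec:nec} is a complement and is not needed for this proof. Dier obtained the necessity of \eqref{eq:global} under regularity assumptions on the form and on the solutions, and left open whether they can be dropped \cite[after Corollary~4.2]{Die16}; see also \cite[Section~3]{LM18}, where only sufficiency is stated. A variant of his argument shows that they can, also for semilinear equations. If $V$ is not separable, the exceptional set of times must be allowed to depend on $v$, as an example in Section~\ref{sec:ex} shows.

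\section{Preliminaries}\label{sec:prelim}

Throughout, $V$ and $H$ are Hilbert spaces over $\K\in\{\R,\C\}$, not necessarily separable, and $V$ is densely and continuously embedded in $H$. We regard $H$ as a subspace of the antidual $V'$, so that $\langle x,v\rangle=(x\mid v)_H$ for $x\in H$ and $v\in V$. Let $I=[a,b]$ with $a<b$. The form $\fra\colon I\times V\times V\to\K$ is measurable in the first variable and sesquilinear in the other two, and there are $M\ge0$, $\alpha>0$ and $\omega_0\in\R$ such that
\begin{equation}\label{eq:form}
 \abs{\fra(t,v,w)}\le M\norm v_V\norm w_V,\qquad
 \Re\fra(t,v,v)\ge\alpha\norm v_V^2-\omega_0\norm v_H^2
\end{equation}
for all $t\in I$ and $v,w\in V$. We put $\A(t)v:=\fra(t,v,\cdot)\in V'$.

Elements of $\MR(I):=H^1(I;V')\cap L^2(I;V)$ are identified with their representatives in $C(I;H)$ \cite[Proposition~III.1.2]{Sho97}. If $u\in\MR(I)$ is extended by $u(t):=u(a)$ for $t<a$, then continuity of translations in $L^2(\R;V')$ gives
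\begin{equation}\label{eq:dq}
 \frac{u-u(\cdot-h)}{h}=\int_0^1u'(\cdot-\sigma h)\,\mathrm d\sigma\longrightarrow u'
 \quad\text{in } L^2(I;V') \text{ as } h\downarrow0 .
\end{equation}

Finally, $\Conv\subset H$ is non-empty, closed and convex. The nearest point projection $P\colon H\to\Conv$ is $1$-Lipschitz and satisfies
\begin{equation}\label{eq:proj}
 \Re(Px-y\mid x-Px)_H\ge0 \qquad (x\in H,\ y\in\Conv).
\end{equation}

\section{Invariance of closed convex sets}\label{sec:inv}

The following statement combines Theorems~3.1 and~3.4 of \cite{Die16}.

\begin{theorem}[Dier]\label{thm:inv}
Let $f\colon I\to V'$, and let $u\in\MR(I)$ satisfy $u'(t)+\A(t)u(t)=f(t)$ and
\begin{equation}\label{eq:hyp}
 Pu(t)\in V,\qquad \Re\fra(t,Pu(t),u(t)-Pu(t))\ge\Re\langle f(t),u(t)-Pu(t)\rangle
\end{equation}
for a.e.\ $t\in I$. Let $\omega\in\R$ be any number with $\Re\fra(t,v,v)\ge-\omega\norm v_H^2$ for all $t\in I$ and $v\in V$. Then
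\begin{equation}\label{eq:dist}
 \norm{u(t)-Pu(t)}_H\le e^{\omega(t-a)}\norm{u(a)-Pu(a)}_H \qquad (t\in I).
\end{equation}
In particular, $u(a)\in\Conv$ implies $u(t)\in\Conv$ for all $t\in I$.
\end{theorem}

The choice $f=F(\cdot,Pu)$ gives the semilinear criterion \cite[Corollary~3.3]{Die16}, which contains \cite[Theorem~2.2]{ADO14}.

\begin{corollary}
Let $F\colon I\times\Conv\to V'$. Suppose that $PV\subset V$ and that, for a.e.\ $t\in I$,
\[
 \Re\fra(t,Pv,v-Pv)\ge\Re\langle F(t,Pv),v-Pv\rangle\qquad(v\in V).
\]
Then every $u\in\MR(I)$ with $u'+\A u=F(\cdot,Pu)$ and $u(a)\in\Conv$ takes all its values in $\Conv$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Extend $u$ by $u(a)$ to the left of $a$ and put, for $h>0$,
\[
 w:=u-Pu,\qquad \varphi:=\tfrac12\norm w_H^2,\qquad r_h:=\tfrac1h\big(u-u(\cdot-h)\big)-u' .
\]
By convexity of $\frac12\norm\cdot_H^2$, and by \eqref{eq:proj} with $x=u(t)$ and $y=Pu(t-h)$,
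\[
 \varphi(t)-\varphi(t-h)\le\Re(w(t)-w(t-h)\mid w(t))_H\le\Re(u(t)-u(t-h)\mid w(t))_H .
\]
For a.e.\ $t\in I$ we have $w(t)\in V$, and the equation, \eqref{eq:hyp} and \eqref{eq:form} give
\[
 \Re\langle u'(t),w(t)\rangle\le-\Re\fra(t,w(t),w(t))\le2\omega_0\varphi(t)-\alpha\norm{w(t)}_V^2 .
\]
Since $u(t)-u(t-h)=h\,(u'(t)+r_h(t))$, it follows that for a.e.\ $t\in I$
\begin{equation}\label{eq:key}
\begin{aligned}
 \frac{\varphi(t)-\varphi(t-h)}h
 &\le2\omega_0\varphi(t)-\alpha\norm{w(t)}_V^2+\norm{r_h(t)}_{V'}\norm{w(t)}_V\\
 &\le2\omega_0\varphi(t)+\frac1{4\alpha}\norm{r_h(t)}_{V'}^2 .
\end{aligned}
\end{equation}
By \eqref{eq:dq} the last term tends to $0$ in $L^1(I)$ as $h\downarrow0$. Hence $\varphi'\le2\omega_0\varphi$ in the sense of distributions on $(a,b)$, so the continuous function $e^{-2\omega_0t}\varphi(t)$ is non-increasing on $I$. This is \eqref{eq:dist} with $\omega_0$ in place of $\omega$.

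For $0<\varepsilon<1$, condition \eqref{eq:form} also holds with $(\alpha,\omega_0)$ replaced by $(\varepsilon\alpha,\,\varepsilon\omega_0+(1-\varepsilon)\omega)$. Apply the result to this pair and let $\varepsilon\downarrow0$.
\end{proof}

Observe that $Pu$ was never required to be integrable, or even measurable, as a $V$-valued function. The bound $M$, the integrability of $\norm u_V^2$ and the formula for $(\norm u_H^2)'$ did not enter either. The argument applies to any solution in $C(I;H)\cap H^1(I;V')$ with $u(t)\in V$ for a.e.\ $t$.

\section{Necessity}\label{sec:nec}

We now have to solve the equation. As in \cite[Section~2]{Die16}, we therefore take $\A(\cdot)v$ to be strongly measurable for each $v\in V$; for separable $V$ this is automatic. We use two classical facts due to Lions \cite[Sections~III.1 and~III.2]{Sho97}. First, \eqref{eq:CP} has exactly one solution in $\MR(I)$ whenever $f\in L^2(I;V')$ and $u_a\in H$. Second, every $z\in\MR([s,t])$ satisfies
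\begin{equation}\label{eq:energy}
 \norm{z(t)}_H^2-\norm{z(s)}_H^2=2\int_s^t\Re\langle z',z\rangle\,\mathrm dr .
\end{equation}

Let $F\colon I\times H\to V'$ satisfy $F(\cdot,x)\in L^2(I;V')$ and
\[
 \norm{F(t,x)-F(t,y)}_{V'}\le L\norm{x-y}_H \qquad (t\in I,\ x,y\in H).
\]
The linear case is $F(t,x)=f(t)$. For $s\in[a,b)$ and $x\in H$ the problem
\begin{equation}\label{eq:semi}
 y'+\A y=F(\cdot,y),\qquad y(s)=x
\end{equation}
has a unique solution in $\MR([s,b])$, by the usual fixed point argument (cf.\ \cite[Proposition~5.1]{Die16}). Indeed, for $p\in C([s,b];H)$ let $Sp$ solve the linear problem with right-hand side $F(\cdot,p)$ and initial value $x$. Then \eqref{eq:energy}, \eqref{eq:form} and Gronwall's lemma give $\norm{Sp(t)-Sq(t)}_H^2\le c\int_s^t\norm{p-q}_H^2\,\mathrm dr$, so a power of $S$ is a strict contraction.

Following Dier, we call $(\fra,F)$ \emph{$\Conv$ invariant} if the solution of \eqref{eq:semi} has values in $\Conv$ for all $s\in[a,b)$ and $x\in\Conv$.

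\begin{theorem}\label{thm:nec}
The following are equivalent.
\begin{enumerate}
\item[\upshape(i)] $(\fra,F)$ is $\Conv$ invariant.
\item[\upshape(ii)] $PV\subset V$, and for each $v\in V$ the inequality
\begin{equation}\label{eq:nec}
 \Re\fra(t,Pv,v-Pv)\ge\Re\langle F(t,Pv),v-Pv\rangle
\end{equation}
holds for a.e.\ $t\in I$.
\item[\upshape(iii)] For each $u\in L^2(I;V)$ we have $Pu\in L^2(I;V)$, and \eqref{eq:nec} holds with $v=u(t)$ for a.e.\ $t\in I$.
\end{enumerate}
If $V$ is separable, the null set in {\upshape(ii)} can be chosen independently of $v$.
\end{theorem}

The implication (i)$\Rightarrow$(iii) contains Theorems~4.1 and~6.1 of \cite{Die16}, and (i)$\Rightarrow$(ii) answers the question mentioned in the introduction. We borrow from \cite{Die16} the idea of restarting the equation in $\Conv$ at the points of a fine partition. The difference is that we compare the restarted solutions with a constant $v\in V$ rather than with another solution. We also need a standard weak compactness argument, versions of which appear in \cite[Section~4]{Die16}.

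\begin{lemma}\label{lem:closed}
Let $X\hookrightarrow Y$ be Hilbert spaces, and let $\frb$ be a bounded sesquilinear form on $X$ with $\Re\frb(x,x)\ge\alpha\norm x_X^2-\omega_0\norm x_Y^2$ for all $x\in X$. Suppose that $z_n\in X$, $z_n\to z$ in $Y$, $g_n\to g$ in $X'$ and $\Re\frb(z_n,z_n)\le\Re\langle g_n,z_n\rangle$. Then $z\in X$ and $\Re\frb(z,z)\le\Re\langle g,z\rangle$.
\end{lemma}

\begin{proof}
Since $\alpha\norm{z_n}_X^2\le\norm{g_n}_{X'}\norm{z_n}_X+\omega_0\norm{z_n}_Y^2$, the sequence is bounded in $X$. Thus $z\in X$, $z_n\rightharpoonup z$ in $X$ and $\langle g_n,z_n\rangle\to\langle g,z\rangle$. It remains to note that $\Re\frb(x,x)+\omega_0\norm x_Y^2$ is the square of an equivalent norm on $X$, and hence weakly lower semicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
If $v$ and $w:=v-Pv$ lie in $V$, then \eqref{eq:nec} is the same as
\begin{equation}\label{eq:nec2}
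 \Re\fra(t,w,w)\le\Re\langle\A(t)v-F(t,Pv),w\rangle .
\end{equation}

(i)$\Rightarrow$(ii). Fix $v\in V$, put $w:=v-Pv\in H$, and cut a compact interval $J\subset I$ into $n$ pieces of equal length. On each piece $[s,s']$ let $y_n$ be the solution of \eqref{eq:semi} with $x=Pv$. Set
\[
 z_n:=v-y_n,\qquad g_n:=\A v-F(\cdot,y_n),\qquad g:=\A v-F(\cdot,Pv).
\]
On $[s,s']$ we have $z_n'+\A z_n=g_n$, $z_n(s)=w$ and $\norm{g_n-g}_{V'}\le L\norm{z_n-w}_H$. As $y_n$ has values in $\Conv$, \eqref{eq:proj} and \eqref{eq:energy} yield for $t\in[s,s']$
\begin{equation}\label{eq:piece}
\begin{aligned}
 \norm{z_n(t)-w}_H^2&\le\norm{z_n(t)}_H^2-\norm w_H^2\\
 &=2\int_s^t\Re\big[\langle g_n,z_n\rangle-\fra(r,z_n,z_n)\big]\,\mathrm dr .
\end{aligned}
\end{equation}
By \eqref{eq:form} the integrand is at most
\[
 \tfrac1{4\alpha}\norm{g_n}_{V'}^2+\omega_0\norm{z_n}_H^2\le c\big(1+\norm g_{V'}^2+\norm{z_n-w}_H^2\big),
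\]
where $c>0$ depends neither on $n$ nor on the piece. Gronwall's lemma gives
\[
 \norm{z_n(t)-w}_H^2\le2c\,e^{2c(b-a)}\int_s^{s'}\big(1+\norm g_{V'}^2\big)\,\mathrm dr .
\]
Hence $z_n\to w$ in $H$ uniformly on $J$, and so $g_n\to g$ in $L^2(J;V')$. Taking $t=s'$ in \eqref{eq:piece} and summing over the pieces, we also get
\[
 \int_J\Re\fra(r,z_n,z_n)\,\mathrm dr\le\int_J\Re\langle g_n,z_n\rangle\,\mathrm dr .
\]
Lemma~\ref{lem:closed} with $X=L^2(J;V)$ and $Y=L^2(J;H)$ shows that $w\in V$ and that \eqref{eq:nec2} holds after integration over $J$. Since $J$ is arbitrary, (ii) follows.

(ii)$\Rightarrow$(iii). For fixed $t$, the set of all $v\in V$ satisfying \eqref{eq:nec2} is closed in $V$, by Lemma~\ref{lem:closed} with $X=V$ and $Y=H$. So one null set serves for all $v$ in any given separable subset of $V$. This proves the last assertion of the theorem. It also proves \eqref{eq:nec2} a.e.\ along any $u\in L^2(I;V)$, because $u$ is essentially separably valued. With $w:=u-Pu$ we obtain
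\[
 \alpha\norm w_V^2\le\norm{\A u-F(\cdot,Pu)}_{V'}\norm w_V+\omega_0\norm w_H^2 \quad\text{a.e.},
\]
so $\norm w_V$ has a majorant in $L^2(I)$. For measurability, let $j\colon V\to H$ be the embedding and $R_n:=(j^*j+\frac1n)^{-1}j^*\in\mathcal L(H,V)$. Since $j^*j$ is positive and injective, $R_nv\to v$ in $V$ for all $v\in V$. As $w$ is strongly measurable in $H$, it follows that $w=\lim R_nw$ is strongly measurable in $V$.

(iii)$\Rightarrow$(i). Given $s\in[a,b)$ and $x\in\Conv$, let $u$ solve \eqref{eq:semi} with $F(t,P\,\cdot)$ in place of $F(t,\cdot)$. By (iii), applied to the extension of $u$ by zero, and Theorem~\ref{thm:inv} on $[s,b]$, we have $u=Pu$. Thus $u$ is the solution of \eqref{eq:semi}, and it has values in $\Conv$.
\end{proof}

\begin{remark}
If $V$ is not separable and $\A(\cdot)v$ is not strongly measurable, it is natural to read \eqref{eq:CP} weakly: tested with any fixed $v\in V$, it holds outside a null set depending on $v$. Theorem~\ref{thm:inv} is also true for this reading. The operators $R_n$ show that $w=u-Pu$ is essentially separably valued in $V$. Hence the equation may be tested with $w(t)$ for a.e.\ $t$, which is the only use the proof makes of it.
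\end{remark}

\section{An example}\label{sec:ex}

Separability cannot be omitted from the last assertion of Theorem~\ref{thm:nec}. Let $V=H=\ell^2(I)$ with unit vectors $e_t$, let $\Conv$ be the closed unit ball, $F=0$ and
\[
 \fra(t,v,w):=-(v\mid e_t)_H\,(e_t\mid w)_H .
\]
Then \eqref{eq:form} holds with $M=\alpha=1$ and $\omega_0=2$. A continuous function $u\colon I\to H$ involves only countably many coordinates, so $\A(t)u(t)=0$ for a.e.\ $t$. All solutions are therefore constant, and $(\fra,0)$ is $\Conv$ invariant. Yet for every $t\in I$ the vector $v=2e_t$ gives $\fra(t,Pv,v-Pv)=-1$.

\end{document}
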